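\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\RR{{\mathbb R}} \def\ZZ{{\mathbb Z}} \def\CC{{\mathbb C}} \def\DD{{\mathbb D}}
\def\cC{{\mathcal C}} \def\cR{{\mathcal R}} \def\cU{{\mathcal U}}
\def\La{\Lambda} \def\la{\lambda} \def\de{\delta} \def\ve{\varepsilon}
\def\diffM{\operatorname{Diff}^1(M)}
\def\inds{\operatorname{ind}^s}
\def\id{\operatorname{id}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}

\title{A short proof of the abundance of\\ $C^1$-robust homoclinic tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonatti and D\'\i az proved that, for $C^1$-generic diffeomorphisms, index variability and lack of domination in a homoclinic class force a $C^1$-robust homoclinic tangency. We give a short proof of their theorem. The main point is that, at a small scale, the central transition of a co-index one cycle can be composed with any compactly supported diffeomorphism of the line by a $C^1$-small perturbation. Prescribing this diffeomorphism on three intervals produces a blender homoclinically related to the given saddle.

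\medskip
\noindent{\bf keywords:} blender, dominated splitting, heterodimensional cycle, homoclinic class, homoclinic tangency.
\end{abstract}

\section{Introduction}

\subsection{Framework and general setting}

A tangency between the invariant manifolds of a periodic orbit can be removed by a small perturbation. Newhouse discovered that the tangencies of a horseshoe may persist in the $C^2$-topology, see \cite{Ne}. In the $C^1$-topology this does not happen for horseshoes on surfaces \cite{Mo}, but there are examples in higher dimensions \cite{Si,As}. Throughout, $M$ is a compact boundaryless manifold.

\begin{defi}[Robust tangency]
A transitive hyperbolic set $\Sigma$ of $f\in\diffM$ has a \emph{$C^1$-robust homoclinic tangency} if, for all $g$ close enough to $f$, some stable leaf and some unstable leaf of the continuation $\Sigma_g$ meet non-transversely.
\end{defi}

\subsection{Robust homoclinic tangencies}

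Our purpose is to give a simpler proof of the main theorem of \cite{BD12}.

\begin{theo}[Bonatti--D\'\i az]\label{t.main}
Suppose that $\dim M\ge 3$. For every $f$ in a residual subset $\cR$ of $\diffM$ the following holds. Let $P$ be a periodic saddle of $f$ satisfying
\begin{itemize}
\item {\bf (index variability)} $H(P,f)$ contains a saddle $Q$ with $\dim E^s(Q)\neq\dim E^s(P)$;
\item {\bf (non-domination)} the splitting $E^s\oplus E^u$ over the saddles homoclinically related to $P$ is not dominated.
\end{itemize}
Then some transitive hyperbolic set containing $P$ has a $C^1$-robust homoclinic tangency.
\end{theo}

We deduce it from a statement involving no genericity.

\begin{theo}\label{t.local}
Let $f\in\diffM$ have a co-index one cycle associated to saddles $P$ and $Q$, and a homoclinic tangency associated to $P$. Then there is $g$ arbitrarily $C^1$-close to $f$ such that $P_g$ belongs to a transitive hyperbolic set with a $C^1$-robust homoclinic tangency.
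\end{theo}

Theorem~\ref{t.local} uses only bump functions and textbook hyperbolic theory. To pass to Theorem~\ref{t.main} we quote the connecting lemma \cite{Ha} and the index interval theorem \cite{ABCDW}. Both are also inputs of \cite{BD12}, and here they serve only to produce the cycle.

\subsection{Previous proofs and the present one}

The proof in \cite{BD12} adapts a long chain of reductions from \cite{BD08}. A cycle is replaced by one with real central eigenvalues and then by a model family. Its unfolding gives weak saddles, then saddle-nodes or flips with strong homoclinic intersections, and finally a blender-horseshoe. Chain recurrence and generic arguments relate this blender to $P$. Gourmelon's theorem \cite{Go} supplies a tangency, which is made robust by means of folding manifolds.

The closest later work is due to Li \cite{Li} and builds on Li and Turaev \cite{LT}. It contains a version of Theorem~\ref{t.local} for $C^r$-perturbations, in which, for real central multipliers, a modulus of the cycle selects the saddle related to the blender. That approach treats saddle, saddle-focus and double-focus cycles separately and uses arithmetic properties of the multipliers.

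Our argument works only in the $C^1$-topology, and it treats all cycles at once. Take a short interval in the curve of heteroclinic points going from $P$ to $Q$. Following it near $Q$ for three different lengths of time gives three disjoint intervals in the central coordinate. By Lemma~\ref{l.central}, we may send them back towards $P$ by any increasing map we like. Two of them become the branches of a blender. The third is sent across $W^s(P)$, which relates the blender to $P$. This one perturbation replaces all the reductions above. We need no strong stable or unstable manifolds, and no domination along the cycle.

Several ingredients are borrowed. Blenders come from \cite{BD96}. The two-branch model of Section~\ref{s.blender} and the idea that folds reproduce themselves are from \cite{BD12}; we follow the tip of a fold instead of its position relative to two reference saddles. Affine cycles are used in \cite{BD08}, and limits of return maps in Shilnikov's cross form in \cite{LT}. Spreading a large diffeomorphism along an orbit in small pieces is a known device, used for instance in \cite{BCVW} to cancel the Mather invariant. Lemma~\ref{l.linear} is an argument of Ma\~n\'e \cite{Ma} in the form given by Bochi and Viana \cite{BV}; applied along a homoclinic orbit, it gives the part of \cite{Go} that we need. The contribution of this paper is the construction in Section~\ref{s.generation}.

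\medskip

Section~\ref{s.definitions} fixes the terminology. Sections~\ref{s.blender} and~\ref{s.tangencies} give a criterion for robust tangencies. Theorem~\ref{t.local} is proved in Section~\ref{s.generation} and Theorem~\ref{t.main} in Section~\ref{s.generic}.

\section{Definitions and notations}\label{s.definitions}

A \emph{saddle} is a hyperbolic periodic point $P$ with $E^s(P)$ and $E^u(P)$ both non-zero. We write $\inds(P)=\dim E^s(P)$, denote by $W^s(P)$ and $W^u(P)$ the invariant manifolds of its \emph{orbit}, and by $P_g$ its continuation. A \emph{homoclinic tangency} of $P$ is a non-transverse intersection of these manifolds. Saddles $P$ and $Q$ form a \emph{co-index one cycle} if their indices differ by one and both $W^u(P)\cap W^s(Q)$ and $W^u(Q)\cap W^s(P)$ are non-empty.

The \emph{homoclinic class} $H(P,f)$ is the closure of the set of transverse intersections of $W^s(P)$ and $W^u(P)$. It is a transitive set. An invariant splitting $E\oplus F$ is \emph{dominated} if there is $m\geq1$ such that $\|Df^m e\|<\frac12\|Df^m v\|$ for all unit vectors $e\in E$, $v\in F$ based at a common point.

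We use freely the inclination lemma, the cone criterion, shadowing, and the continuation of hyperbolic sets and their invariant manifolds \cite{KH}. Two transitive hyperbolic sets of the same index are \emph{homoclinically related} if the unstable manifold of each meets the stable manifold of the other transversely. They then lie in a common transitive hyperbolic set. Indeed, adding two transverse connecting orbits gives a chain transitive hyperbolic set, and one shadows the pseudo-orbits in a fine finite net of that set.

Finally, we recall Franks' lemma \cite{Fr}, in the form given by its bump function proof.

\begin{lemm}\label{l.franks}
For each $C^1$-neighborhood of the identity there is $\ve>0$ with the following property. Consider finitely many points of $M$ and, at each of them, a germ of diffeomorphism fixing the point, with derivative $\ve$-close to the identity. Then some diffeomorphism in that neighborhood has these germs and is supported arbitrarily near the points.
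\end{lemm}

\section{Blenders}\label{s.blender}

Fix $s,u\ge1$. Write $x=(x^s,x^c,x^u)\in\RR^s\times\RR\times\RR^u$ and $\|x\|=\max(|x^s|,|x^c|,|x^u|)$. Let
$$\CC=\DD^s\times[-5,5]\times\DD^u,$$
where $\DD^s,\DD^u$ are the closed unit balls. Call a $C^1$-map on a compact domain \emph{small} if both the map and its derivative have norm less than $1/10$ everywhere.

\begin{defi}[Blending pair]\label{d.pair}
Fix a chart of $M$ whose range contains $\{\|x\|\le10\}$. A diffeomorphism $g$ has a \emph{blending pair} in this chart if there are $\kappa\in\{-\frac32,\frac32\}$ and, for $j=\pm1$, an integer $k_j\geq1$ and a small map $E_j\colon\CC\to\RR^{s+1+u}$ such that $g^{k_j}(x)=y$ whenever $(x^s,x^c,y^u)\in\CC$ and
\begin{equation}\label{e.pair}
\big(y^s,\ y^c-\kappa(x^c-j),\ x^u\big)=E_j(x^s,x^c,y^u).
\end{equation}
In that case we write $x\to_j y$. A \emph{chain} is a sequence of points of $\CC$ with $x_i\to_{j_i}x_{i+1}$.
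\end{defi}

Thus both returns strongly contract $x^s$ and strongly expand $x^u$, and they act on $x^c$ almost as $c\mapsto\kappa(c\pm1)$.

\begin{rema}\label{r.open}
Having a blending pair is a $C^1$-open property, and $E_j$ varies continuously with $g$. Indeed, the solutions of \eqref{e.pair} form a compact disk in the graph of $g^{k_j}$. The projection $(x,y)\mapsto(x^s,x^c,y^u)$ maps a neighborhood of this disk in the graph diffeomorphically onto a neighborhood of $\CC$, and this persists when the graph is perturbed.
\end{rema}

For a vector $v$ put $|v|_-=|v^s|$ and $|v|_+=\max(|v^c|,|v^u|)$. Consider the cones $\cC^s=\{|v|_+\le|v|_-\}$ and $\cC^u=\{|v|_-\le|v|_+\}$.

\begin{lemm}\label{l.hyperbolic}
Let $g$ have a blending pair.
\begin{enumerate}
\item At each step $x\to_jy$, the derivative preserves $\cC^u$ and its inverse preserves $\cC^s$. They expand the vectors of these cones by at least $4/3$.
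\item The orbits of the bi-infinite chains form a transitive hyperbolic set $\La$ with $\dim E^s=s$. For nearby diffeomorphisms, the same construction gives the continuation of $\La$.
\item Forward infinite chains lie in $W^s(\La)$, and backward infinite chains lie in $W^u(\La)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $w=Dg^{k_j}(x)v$. Differentiating \eqref{e.pair} gives
$$\max(|w^s|,|w^c-\kappa v^c|,|v^u|)\le\tfrac1{10}\max(|v^s|,|v^c|,|w^u|).$$
Since $\frac23\cdot\frac{11}{10}<\frac34$, it follows that $\max(|w|_-,|v|_+)\le\frac34\max(|v|_-,|w|_+)$. This proves the first item.

A sequence in $\CC$ is a chain with symbols $(j_i)$ exactly when
\begin{equation}\label{e.chain}
x^s_{i+1}=E^s_{j_i},\qquad x^c_i=j_i+\kappa^{-1}(x^c_{i+1}-E^c_{j_i}),\qquad x^u_i=E^u_{j_i},
\end{equation}
where $E_{j_i}$ is evaluated at $(x_i^s,x_i^c,x^u_{i+1})$. The right-hand sides define a $\frac34$-contraction of $\CC^\ZZ$ into itself, for the supremum distance. Hence each element of $\{\pm1\}^\ZZ$ determines a unique chain. The same estimate shows that two chains having the same symbols from time $i-k$ to time $i+k$ are $10(\frac34)^k$-close at time $i$. This gives the third item. It also shows that $x_0$ depends continuously on the symbols, so $\La$ is compact and transitive. It is hyperbolic by the first item. Finally, the fixed point of \eqref{e.chain} depends continuously on $g$, uniformly in the symbols, so it gives the continuation.
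\end{proof}

\section{Robust tangencies}\label{s.tangencies}

In this section $g$ has a blending pair and $\La$ is the associated hyperbolic set.

\subsection{Folds}

\begin{defi}[Fold]
Let $I$ be a compact interval. A \emph{fold} is a $C^1$-immersion $\sigma\colon I\times\DD^u\to\CC$ of the form $\sigma(t,z)=(\sigma^s(t,z),\sigma^c(t,z),z)$, with $\|\partial_z\sigma\|\le1$, such that for some sign $\omega=\pm1$ the \emph{profile} $\gamma(t)=\omega\,\sigma^c(t,0)$ satisfies
$$\gamma\ge-4\ \text{ on } I,\qquad \gamma=-4\ \text{ on }\partial I,\qquad \max\gamma\in[-2,2].$$
\end{defi}

\begin{prop}\label{p.fold}
Every fold meets some stable leaf of $\La$ non-transversely.
\end{prop}

The proposition rests on the following lemma.

\begin{lemm}\label{l.fold}
For every fold $\sigma$ there are a symbol $j$, a fold $\tilde\sigma$, and a $C^1$-map $z(t,y)$ such that $\sigma(t,z(t,y))\to_j\tilde\sigma(t,y)$ for all $(t,y)$ in the domain of $\tilde\sigma$.
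\end{lemm}

\begin{proof}
Choose $j$ with $|\max\gamma-\omega j|\le1$. For $(t,y)\in I\times\DD^u$, the contraction principle gives a unique solution $z=z(t,y)$ of
$$z=E^u_j(\sigma^s(t,z),\sigma^c(t,z),y).$$
It is of class $C^1$, with $|z|\le\frac1{10}$ and $\|\partial_yz\|\le\frac1{10}$. Put
$$\tilde\sigma(t,y)=g^{k_j}\big(\sigma(t,z)\big)=\big(E_j^s,\ \kappa(\sigma^c(t,z)-j)+E^c_j,\ y\big).$$
This is an immersion, because its last coordinate is $y$ and $\partial_t\tilde\sigma=Dg^{k_j}D\sigma\,(1,\partial_tz)\ne0$. The $y$-derivatives of its first two coordinates have norm at most $\frac32\cdot\frac1{10}+\frac1{10}=\frac14$. With the sign $\tilde\omega=\omega\operatorname{sign}(\kappa)$, its profile satisfies
$$\big|\tilde\gamma-\tfrac32(\gamma-\omega j)\big|\le\tfrac32\cdot\tfrac1{10}+\tfrac1{10}=\tfrac14.$$
Hence $|\max\tilde\gamma|\le\frac74$, and $\tilde\gamma\le-\frac92+\frac14<-4$ on $\partial I$. Restricting $t$ to a component of $\{\tilde\gamma\ge-4\}$ that contains a maximum point, we obtain a fold.
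\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.fold}]
Starting from a fold $\sigma_0$, the lemma gives successive folds $\sigma_n$ and symbols $j_n$. The profile of $\sigma_n$ attains its maximum at an interior point $t_n$. The non-zero vector $\partial_t\sigma_n(t_n,0)$ lies in $\RR^s\times\{0\}\times\{0\}\subset\cC^s$. Pulling it back, we find a unit vector tangent to $\sigma_0$ whose base point starts a chain with symbols $j_0,\dots,j_{n-1}$ and whose images along this chain lie in $\cC^s$.

Let $v$ be a limit of these vectors. Its base point starts a forward infinite chain, so it lies on a stable leaf of $\La$. The images of $v$ along the chain stay in $\cC^s$ and therefore tend to zero. Thus $v$ is tangent to the leaf as well as to $\sigma_0$. As their dimensions are complementary, they are not transverse.
\end{proof}

\subsection{Robust homoclinic tangencies}

\begin{prop}\label{p.criterion}
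Let $g$ have a blending pair and a saddle $P$ with $\inds(P)=s$ such that:
\begin{description}
\item[RT1)] $W^u(P)$ contains $\CC\cap\{x^s=0\}$;
\item[RT2)] $W^s(P)$ contains the graph of a small map $\Phi\colon\DD^s\to\RR\times\RR^u$;
\item[RT3)] there is a $C^1$-immersion $[-3,3]\times\DD^u\to W^u(P)$ of the form
$$(t,z)\mapsto\big(e^s(t,z),\,-t^2+e^c(t,z),\,z\big),\qquad\text{with $(e^s,e^c)$ small.}$$
\end{description}
Then $P$ belongs to a transitive hyperbolic set with a $C^1$-robust homoclinic tangency.
\end{prop}

\begin{proof}
Fix any symbols. The equations \eqref{e.chain} still define a contraction on sequences $(x_i)_{i\ge0}$ if we add the condition $x_0^s=0$. They also do so on sequences $(x_i)_{i\le0}$ if we add $(x_0^c,x_0^u)=\Phi(x_0^s)$. The two fixed points give a point of $W^u(P)\cap W^s(\La)$ and a point of $W^s(P)\cap W^u(\La)$. Both intersections are transverse by Lemma~\ref{l.hyperbolic}, since the disks in {\bf RT1)} and {\bf RT2)} are tangent to $\cC^u$ and $\cC^s$ respectively. So $P$ and $\La$ lie in a transitive hyperbolic set $\Sigma$.

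Compact parts of $W^u(P)$ vary continuously in the $C^1$-topology. Hence {\bf RT3)} persists for $\tilde g$ near $g$, after a reparametrization making the last coordinate equal to $z$. Restricting $t$ to the component of $\{-t^2+e^c(t,0)\ge-4\}$ containing $0$ gives a fold in $W^u(P_{\tilde g})$. By Remark~\ref{r.open} and Proposition~\ref{p.fold}, this fold is tangent to a stable leaf of $\La_{\tilde g}\subset\Sigma_{\tilde g}$.
\end{proof}

\section{Generation of blenders}\label{s.generation}

We now prove Theorem~\ref{t.local} by perturbing $f$ so that Proposition~\ref{p.criterion} applies. The theorem is unchanged when $f$ is replaced by $f^{-1}$. We may therefore assume that $\inds(P)=s$, $\inds(Q)=s+1$ and $\dim M=s+1+u$, with $s,u\ge1$.

\subsection{Affine form of the cycle}

Pick $X\in W^u(P)\cap W^s(Q)$, $Y\in W^u(Q)\cap W^s(P)$, and a point $Z$ of homoclinic tangency of $P$. The orbits of $P,Q,X,Y,Z$ form a compact set $\Gamma$ whose non-periodic points are isolated. Let $\theta$ be a diffeomorphism supported in a small ball around such a point. Passing from $f$ to $\theta\circ f$ moves a small unstable disk through the point by $\theta$. It changes neither a small stable disk through the point nor the other two connections.

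Matrices with simple eigenvalues whose arguments are rational multiples of $2\pi$ are dense. So, by Lemma~\ref{l.franks}, after a perturbation some iterate $f^k$ fixes $P$ and $Q$ and is linear and diagonal, with positive eigenvalues, in charts around them:
\begin{align*}
A(a,b)&=(A_sa,A_ub), &(a,b)&\in\RR^s\times\RR^{u+1}\quad\text{near }P,\\
B(p,q)&=(B_sp,B_uq), &(p,q)&\in\RR^{s+1}\times\RR^{u}\quad\text{near }Q.
\end{align*}
Here $A_s,B_s,A_u^{-1},B_u^{-1}$ are contractions, and repeated eigenvalues are allowed. This perturbation moves the stable and unstable disks at $X,Y,Z$ arbitrarily little in the $C^1$-topology. We restore the two intersections and the tangency by local perturbations as above. We take the chart domains to be products of balls, so small that their first $k$ iterates stay away from $X,Y,Z$.

Choose backward iterates $X_P=(0,b_0)$, $Y_Q=(0,q_0)$ and forward iterates $X_Q=(p_0,0)$, $Y_P=(a_0,0)$, $Z_P=(a_1,0)$ of $X,Y,Z$, in the charts indicated by the subscripts. Let $T$ be the iterate of $f$ taking a neighborhood of $X_P$ to one of $X_Q$. Let $S$ be the iterate taking a neighborhood of $Y_Q$ to one of $Y_P$. Let $\Delta$ be a small disk of $W^u(P)$ around $Z_P$.

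By Lemma~\ref{l.franks} at $X,Y,Z$, the germs of $T,S,\Delta$ may be replaced independently by any germs with the same base points and nearby $1$-jets. We use this to arrange three conditions.

\begin{description}
\item[A1)] $S$ is affine, and its $b$-component is $Kp+L(q-q_0)$ with $L\colon\RR^u\to\RR^{u+1}$ injective.
\item[A2)] There are a vector $e\ne0$, a linear map $C$, a linear form $\zeta$ on $\RR^{u+1}$, and a vector $b_1$ with $\zeta(b_1)=1$, such that $\Delta$ is parametrized by
$$(t,v)\mapsto(a_1+te+Cv,\ v-t^2b_1),\qquad (t,v)\in\RR\times\ker\zeta\ \text{ near }0.$$
\end{description}
To get {\bf A2)}, note that $T_{Z_P}\Delta$ contains a non-zero vector $(e,0)$. After a small change preserving this vector, its projection to the $b$-space is a hyperplane $\ker\zeta$.

Let $\xi$ be a linear form with kernel $\operatorname{im}L$, and put $\eta=\xi\circ K$. Since $S$ is invertible, $\eta\neq0$. As $A_u$ and $B_s$ are diagonal and positive, they have eigenvalues $\la,\mu>1$ and $\beta<1$, respectively, for which the limits
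$$\xi_\infty=\lim_{n\to\infty}\la^n\,\xi\circ A_u^{-n},\qquad \zeta_\infty=\lim_{n\to\infty}\mu^n\,\zeta\circ A_u^{-n},\qquad \eta_\infty=\lim_{m\to\infty}\beta^{-m}\,\eta\circ B_s^m$$
exist and are non-zero. These forms do not depend on $T$. Near $X_P$ we regard $(p,q)=T(a,b)$ as a second system of coordinates, and we put $\varphi=\xi_\infty(b)$ and $\psi=\eta_\infty(p)$.

\begin{description}
\item[A3)] $T$ is affine, and $\{a=0\}$ meets $\{q=0\}$ transversely along a line $J$ through $X_P$. The functions $\varphi$, $\psi$ and $\zeta_\infty(b)$ are non-constant on $J$. The values $\varphi_0,\psi_0$ of $\varphi,\psi$ at $X_P$ are non-zero.
\end{description}
The conditions on $J$ hold for a generic linear part of $T$, since they only ask the direction of $J$ and its image to avoid some hyperplanes of the $b$-space and the $p$-space. The last condition is obtained by sliding $X_P$ along $J$. Replacing $\xi$ by $-\xi$ if necessary, we assume $\varphi_0>0$.

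We keep the name $f$ for the resulting diffeomorphism.

\subsection{Prescribing the central transition}

The transition $S$ carries the function $\eta(p)$ to $\xi(b)$. The next lemma modifies this central coordinate at a scale $\de$.

\begin{lemm}\label{l.central}
Let $h$ be a $C^1$-diffeomorphism of $\RR$ equal to the identity outside a compact set, and let $0<\ve<1$. There are $N\geq1$ and a vector $w$ with $\xi(w)=1$ having the following property. Given small balls $V_i$ around $A^i(Y_P)$, $0\le i<N$, for all sufficiently small $\de>0$ there are diffeomorphisms $\theta_i$, supported in $V_i$ and $\ve$-close to the identity in the $C^1$-norm of the chart, such that
$$\theta_{N-1}\circ A\circ\dots\circ\theta_1\circ A\circ\theta_0=A^{N-1}\circ\Psi_\de,\qquad
\Psi_\de(a,b)=\Big(a,\ b+\de\,(h-\id)\big(\xi(b)/\de\big)\,w\Big),$$
on a neighborhood of $Y_P$ independent of $\de$.
\end{lemm}

\begin{proof}
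The maps $h_i=\id+\frac iN(h-\id)$, $0\le i\le N$, are diffeomorphisms with $h_i'\ge\min h'>0$. So for large $N$ the bounded functions
$$r_i=h_{i+1}\circ h_i^{-1}-\id=\tfrac1N\,(h-\id)\circ h_i^{-1}$$
satisfy $|r_i'|<\ve/2$. Put $\xi_i=\xi\circ A_u^{-i}$, and choose $w_i$ with $\xi_i(w_i)=1$ and $\|\xi_i\|\,|w_i|=1$. Take a bump function $\chi_i$ supported in $V_i$ and equal to $1$ near $A^i(Y_P)$, and set
$$\theta_i(a,b)=\Big(a,\ b+\chi_i(a,b)\,\de\, r_i\big(\xi_i(b)/\de\big)\,w_i\Big).$$
Then $\theta_i-\id=O(\de)$ and $\|D\theta_i-\id\|\le\ve/2+O(\de)$.

Follow a point near $Y_P$ with $\xi(b)=\de c$. By induction, $\xi_i$ has the value $\de h_i(c)$ just before $\theta_i$ is applied, and $\theta_i$ adds $\frac\de N(h(c)-c)\,w_i$ to the second coordinate. The formula follows, with $w=\frac1N\sum_{i<N}A_u^{-i}w_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.local}}

Let $m=m(n)$ be the integer with $\la^n\beta^m\in(\beta,1]$. From now on $n\to\infty$ along a subsequence for which $\la^n\beta^m$ has a limit $\alpha>0$, and $\de=\la^{-n}$. We choose first a scale $\rho$, then $h$, then the supports of the perturbation, and finally $n$.

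\medskip\noindent{\bf Step 1: the chart and the map $h$.}
By {\bf A3)}, for $\rho>0$ the functions
$$x^s=a/\rho^2,\qquad x^c=\zeta_\infty(b-b_0)/\rho,\qquad x^u=q/\rho^2$$
are affine coordinates centered at $X_P$. The set $\Omega=\{\|x\|\le10\}$ shrinks to $X_P$ as $\rho\to0$. Moreover,
\begin{equation}\label{e.phipsi}
\varphi=\varphi_0+\rho\varphi_1\big(x^c+\rho\,\ell_1(x)\big),\qquad \psi=\psi_0+\rho\psi_1\big(x^c+\rho\,\ell_2(x)\big),
\end{equation}
where the numbers $\varphi_1,\psi_1\ne0$ and the linear forms $\ell_1,\ell_2$ do not depend on $\rho$. We take $\rho$ so small that $|\rho\ell_1|,|\rho\ell_2|<1/100$ on $\Omega$.

Put $\iota=\operatorname{sign}(\psi_0)$ and $\kappa=\frac32\operatorname{sign}(\varphi_1\psi_1)$. For $|c|\le11$ prescribe
\begin{equation}\label{e.h}
h\big(\alpha\beta^{\iota j}(\psi_0+\rho\psi_1c)\big)=
\begin{cases}
\la^{-j}\big(\varphi_0+\rho\varphi_1\kappa(c-j)\big), & j=-1,\,1,\\
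\rho\psi_1c, & j=2.
\end{cases}
\end{equation}
These are three increasing affine maps. As $\rho\to0$, their domains shrink to the points
$$\alpha\beta^{-\iota}\psi_0>\alpha\beta^{\iota}\psi_0>\alpha\beta^{2\iota}\psi_0,$$
and their images shrink to the points $\la\varphi_0>\la^{-1}\varphi_0>0$. The two orders agree. So for small $\rho$, \eqref{e.h} extends to a diffeomorphism $h$ of $\RR$ equal to the identity outside a compact set.

\medskip\noindent{\bf Step 2: the perturbation.}
Let $\Gamma_X$ be the compact set consisting of the orbits of $P$ and $Q$, the iterates $\Omega,f(\Omega),\dots,T(\Omega)$, the backward orbit of $\Omega\cap\{a=0\}$, and the forward orbit of $\Omega\cap\{q=0\}$. For small $\rho$ it contains neither $Z_P$ nor any point of the orbit of $Y$. Fix such a $\rho$ and the corresponding $h$.

Given $\ve>0$, apply Lemma~\ref{l.central}. Choose the balls $V_i$ and a ball $V$ around $Z_P$ to be closed, pairwise disjoint, disjoint from $\Gamma_X$, and to meet $\Gamma$ only at their centers. Shrink $\Delta$ so that it lies in the interior of $V$ and its negative iterates avoid all these balls. Define $g_n=\theta\circ f$, where
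\begin{itemize}
\item on $V_i$, the map $\theta$ is the diffeomorphism $\theta_i$ associated to $\de=\la^{-n}$;
\item on $V$, it is the translation by $(0,A_u^{-n}b_0)$, cut off by a fixed bump function equal to $1$ near $\Delta$;
\item elsewhere, it is the identity.
\end{itemize}
For small $\ve$ and large $n$, the diffeomorphism $g_n$ is as close to $f$ as we wish. By the choice of the balls, $W^u(P,g_n)$ contains $\Delta+(0,A_u^{-n}b_0)$ and $\Omega\cap\{a=0\}$. In particular {\bf RT1)} holds.

For large $n$, each orbit segment considered below stays close to $\Gamma_X$, except while it runs once along the orbit of $Y$ or the forward orbit of $Z_P$. It therefore enters the balls only at the times when the orbit it follows does.

\medskip\noindent{\bf Step 3: the blending pair.}
Fix $j=\pm1$ and put $n'=n+j$, $m'=m+\iota j$. For $x,y\in\Omega$, write $T(x)=(p,q)$ and let $(a',b')$ be the coordinates of $y$ in the chart of $P$. We look for returns
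\begin{equation}\label{e.return}
y=A^{n'}\circ\Psi_\de\circ S\circ B^{m'}\circ T(x).
\end{equation}
As $n\to\infty$, we have the following limits of affine functions:
$$\psi_n(x):=\eta(B_s^{m'}p)/\de\ \longrightarrow\ \alpha\beta^{\iota j}\psi(x),\qquad
\varphi_n(y):=\xi(A_u^{-n'}b')/\de\ \longrightarrow\ \la^{-j}\varphi(y).$$
Fix a left inverse $L^+$ of $L$ and define
$$\hat b=A_u^{-n'}b'-KB_s^{m'}p-\de\,(h-\id)(\psi_n(x))\,w,\qquad \hat q=q_0+L^+\hat b.$$
Let $\hat a$ be the $a$-component of $S(B_s^{m'}p,\hat q)$. As functions on $\Omega\times\Omega$, the maps $\hat b,\hat q,\hat a$ converge in the $C^1$-topology to the constants $0,q_0,a_0$. Consider the system
\begin{equation}\label{e.system}
a'=A_s^{n'}\hat a,\qquad \varphi_n(y)=h(\psi_n(x)),\qquad q=B_u^{-m'}\hat q.
\end{equation}
The last equation says that $B^{m'}T(x)=(B_s^{m'}p,\hat q)$, a point near $Y_Q$. The middle one says that $\xi(\hat b)=0$, that is, $L(\hat q-q_0)=\hat b$. Hence $\Psi_\de\circ S$ sends that point to $(\hat a,A_u^{-n'}b')$, which is near $Y_P$. The first equation then gives \eqref{e.return}. The intermediate iterates by $A$ and $B$ stay in the chart domains, because these are products of balls. By Lemma~\ref{l.central} and Step 2, every solution of \eqref{e.system} thus satisfies $g_n^{k_j}(x)=y$, for a time $k_j$ independent of $(x,y)$.

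Divide the three equations by the fixed numbers $\rho^2$, $\la^{-j}\rho\varphi_1$ and $\rho^2$. By \eqref{e.phipsi} and \eqref{e.h}, they converge in the $C^1$-topology to
$$y^s=0,\qquad y^c+\rho\ell_1(y)=\kappa\big(x^c+\rho\ell_2(x)-j\big),\qquad x^u=0.$$
So for large $n$ the system reads $(y^s,\,y^c-\kappa(x^c-j),\,x^u)=G(x,y)$, where $G$ and $DG$ have norm less than $1/20$. Given $(x^s,x^c,y^u)\in\CC$, the contraction principle solves
$$E=G\big((x^s,x^c,E^u),\ (E^s,\kappa(x^c-j)+E^c,y^u)\big)$$
for $E$ in the unit ball. The solution is of class $C^1$, with $\|E\|<\frac1{20}$ and $\|DE\|\le\frac1{20}(\frac32+\|DE\|)$, so it is small. Hence $g_n$ has a blending pair.

\medskip\noindent{\bf Step 4: condition RT2).}
Repeat Step 3 with $j=2$, replacing $A_u^{-n'}b'$ (and hence $\varphi_n$) by $0$ and dropping the first equation of \eqref{e.system}. The remaining equations involve only $x$. The map $\Psi_\de\circ S\circ B^{m'}\circ T$ sends their solutions to points $(\hat a,0)$, so the solutions lie in $W^s(P,g_n)$. After division by $\rho\psi_1$ and $\rho^2$, the equations converge in the $C^1$-topology to
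$$x^c+\rho\ell_2(x)=0,\qquad x^u=0.$$
For large $n$ they therefore define the graph of a small map over $\DD^s$.

\medskip\noindent{\bf Step 5: condition RT3).}
The manifold $W^u(P,g_n)$ contains the part in $\Omega$ of the disk $\Delta_n=A^n\big(\Delta+(0,A_u^{-n}b_0)\big)$. For $(a,b)\in\Omega$ and $|\tau|\le3$, put
$$t=\tau\sqrt{\rho\mu^{-n}},\qquad v=A_u^{-n}(b-b_0)+t^2b_1.$$
Both tend to $0$ in the $C^1$-topology. By {\bf A2)}, the point $(a,b)$ is the point of $\Delta_n$ with parameters $(t,v)$ provided that
$$a=A_s^n(a_1+te+Cv),\qquad \mu^n\zeta\big(A_u^{-n}(b-b_0)\big)/\rho=-\tau^2;$$
the second equation says that $v\in\ker\zeta$. These equations converge in the $C^1$-topology to $x^s=0$, $x^c=-\tau^2$. For large $n$ they therefore determine $(x^s,x^c)$ as a function of $(\tau,x^u)\in[-3,3]\times\DD^u$ that differs from $(0,-\tau^2)$ by a small map. This parametrization is an immersion, since $t$ and $x^u$ are $C^1$-functions on $\Delta_n$. So {\bf RT3)} holds.

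\medskip
Proposition~\ref{p.criterion} now applies to $g_n$ for large $n$, and Theorem~\ref{t.local} follows. \qed

\section{Robust tangencies for $C^1$-generic diffeomorphisms}\label{s.generic}

\subsection{Generic properties}

We quote the following two results.

\begin{description}
\item[Connecting lemma] (\cite{Ha}; see \cite{Bo} for this form). If two saddles $P,Q$ of $f$ with different orbits lie in the same compact transitive set, then $W^u(P_g)\cap W^s(Q_g)\ne\emptyset$ for some $g$ arbitrarily $C^1$-close to $f$.
\item[Index interval theorem] (\cite[Theorem 1]{ABCDW}). For $f$ in a residual subset of $\diffM$, a homoclinic class containing saddles of indices $i<i'$ contains saddles of every index between $i$ and $i'$.
\end{description}

Consider triples $(f,P,Q)$, where $P$ and $Q$ are saddles of $f$, possibly equal. Call a property of triples \emph{open} if it passes from $(f,P,Q)$ to $(g,P_g,Q_g)$ for all $g$ near $f$.

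\begin{lemm}\label{l.baire}
Given an open property, the following holds for every $f$ in a residual set and all saddles $P,Q$ of $f$. If $(g,P_g,Q_g)$ has the property for some $g$ arbitrarily close to $f$, then so does $(f,P,Q)$.
\end{lemm}

\begin{proof}
The triples with given periods form a second countable space, and its projection to $\diffM$ is a local homeomorphism. Cover these spaces by countably many open sets on which the projection is injective. In each of them, the triples having the property project to an open subset of $\diffM$. Remove from $\diffM$ the boundaries of these subsets, which are closed and nowhere dense.
\end{proof}

\subsection{Homoclinic tangencies under lack of domination}

\begin{lemm}\label{l.linear}
Let $0<\ve<1$ and let $m$ satisfy $3(1-\ve^2)^{m-1}\le\ve^2/2$. Consider isomorphisms $L_i\colon H_i\to H_{i+1}$, $0\le i<m$, between Euclidean spaces, their product $L$, and a splitting $H_0=E\oplus F$. Suppose that $|Le|>\frac13|Lv|$ for some unit vectors $e\in E$, $v\in F$. Then there are automorphisms $\Theta_i$ of $H_i$ with $\|\Theta_i-\id\|\le\ve$ such that $\Theta_mL_{m-1}\cdots\Theta_1L_0\Theta_0$ sends a non-zero vector of $F$ into $L(E)$.
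\end{lemm}

\begin{proof}
Note that if $|z'-z|\le\ve|z|$, then some linear map $\ve$-close to the identity sends $z$ to $z'$. Let $E_i,F_i$ be the images of $E,F$ in $H_i$. If a unit vector of some $F_i$ is within distance $\ve$ of $E_i$, a single $\Theta_i$ suffices.

Otherwise, each projection $\Pi_i$ onto $F_i$ along $E_i$ has norm at most $1/\ve$. Let $\Theta_0$ send $v$ to $v+\ve e$, and put $\Theta_i=\id-\ve^2\Pi_i$ for $0<i<m$. Then $v$ arrives in $H_m$ as
$$z=(1-\ve^2)^{m-1}Lv+\ve Le.$$
The first term has norm at most $\frac{\ve^2}2|Le|$. Hence $|z|\ge\frac\ve2|Le|$ and $|z-\ve Le|\le\ve|z|$. Let $\Theta_m$ send $z$ to $\ve Le$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t.main}}

Let $\cR$ be the intersection of the residual set of the index interval theorem with those given by Lemma~\ref{l.baire} for the two open properties
\begin{enumerate}
\item[(i)] $W^u(P)$ and $W^s(Q)$ have a transverse intersection;
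\item[(ii)] $P$ belongs to a transitive hyperbolic set with a $C^1$-robust homoclinic tangency.
\end{enumerate}
Let $f\in\cR$ and $P$ satisfy the hypotheses of the theorem, and let $\cU$ be a small open neighborhood of $f$. It suffices to find a diffeomorphism in $\cU$ for which the continuation of $P$ satisfies (ii). Choose $\ve$ so that $\theta\circ f_1\in\cU$ whenever $f_1$ is close enough to $f$ and $\theta$ is given by Lemma~\ref{l.franks} with this $\ve$.

Take $m$ as in Lemma~\ref{l.linear}, and so large that the domination inequality holds with time $m$ on the orbit of $P$. By non-domination, it fails at some saddle $R$ homoclinically related to $P$, necessarily outside that orbit. By the inclination lemma, $W^s(P)$ and $W^u(P)$ contain disks converging in the $C^1$-topology to the local stable and unstable manifolds of $R$. Hence there are a transverse homoclinic point $Z$ of $P$ near $R$ and unit vectors $e\in T_ZW^s(P)$, $v\in T_ZW^u(P)$ with
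\begin{equation}\label{e.weak}
\|Df^me\|>\tfrac13\|Df^mv\|.
\end{equation}
Such a point and such vectors then exist for every diffeomorphism close to $f$.

By index variability and the index interval theorem, $H(P,f)$ contains a saddle $Q$ whose index differs from that of $P$ by one. Write $\{P,Q\}=\{P_1,P_2\}$ with $\inds(P_1)<\inds(P_2)$. The connecting lemma creates an intersection of $W^u(P_1)$ and $W^s(P_2)$. Their dimensions add up to $\dim M+1$, so a further perturbation makes it transverse. Since $f\in\cR$, the diffeomorphism $f$ itself has such a transverse intersection. Applying the connecting lemma in the other direction gives $f_1$, arbitrarily close to $f$, with a co-index one cycle associated to the continuations of $P$ and $Q$. It still has a homoclinic point $Z$ satisfying \eqref{e.weak}.

Apply Lemma~\ref{l.linear} to $Df_1$ along $Z,\dots,f_1^m(Z)$, with $E=T_ZW^s(P_{f_1})$ and $F=T_ZW^u(P_{f_1})$. Lemma~\ref{l.franks} gives $\theta$ fixing these points with derivatives $\Theta_i$. We take its support disjoint from the four orbits of the cycle and from the rest of the orbit of $Z$. Then $g=\theta\circ f_1$ belongs to $\cU$ and has the same cycle, and the orbit of $Z$ is still homoclinic. At $g^m(Z)$, the tangent spaces of $W^u(P_g)$ and $W^s(P_g)$ are $\Theta_mL_{m-1}\cdots L_0\Theta_0(F)$ and $L(E)$. They share a non-zero vector, so $P_g$ has a homoclinic tangency.

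Theorem~\ref{t.local} now gives a diffeomorphism in $\cU$ satisfying (ii). As $\cU$ is arbitrary and $f\in\cR$, property (ii) holds for $f$ and $P$. \qed

\end{document}
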